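\documentclass[twocolumn,pre]{revtex4}

\usepackage{amsmath,bm}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\NV}{\mathrm{NV}}
\begin{document}

\title{The sharp limit of coherence resonance in a relaxation oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least normalized variance (NV) of the inter-pulse time in a relaxation oscillator driven by white noise is determined exactly, at every noise level and over all device characteristics. If $A_1$ and $A_2$ are the drive-to-noise ratios of the charging and discharging branches, then $\NV^2\ge 2/[N(A_1)+N(A_2)]$, where $N$ is elementary and equals $A+4-\ln 3$ for $A\ge\ln 3$. The optimal characteristic is constructed. Strong noise which reaches both branches therefore always degrades the coherency, to $\NV\ge1/\sqrt3$ in the limit. Blocking the noise during the discharge gives $\NV\to0$ if and only if the exponent of the restoring current exceeds $1/2$. The effect of a small leak of noise is calculated, and a bound for oscillators with any number of variables is derived.
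\end{abstract}

\maketitle

Noise can make the firing of an excitable system more regular. This effect, coherence resonance (CR), is known in many physical, chemical, biological and electronic systems~\cite{sigeti,gang,pikovsky,giacomelli,review}. Weak noise triggers rare and irregular pulses, and the regularity improves as the activation time shortens. Its loss at stronger noise is usually ascribed to the fluctuations of the excursion time~\cite{pikovsky}. In a unijunction transistor relaxation oscillator (UJT-RO), Nurujjaman \emph{et al.}~\cite{ujt} found that the normalized variance (NV) rises again at the emitter but stays almost flat at base 1. They suggested that the degradation comes from direct interference of the noise with the oscillation, and may be minimal when this interference is removed. NV curves have been calculated for particular models, such as the piecewise linear FitzHugh--Nagumo system~\cite{lindner99} and the leaky integrate-and-fire neuron~\cite{pakdaman,lindner02}, but these do not tell what another characteristic could achieve. General limits have come from thermodynamic uncertainty relations. A phase oscillator obeys $\NV^2\ge2/\sigma$, where $\sigma$ is the entropy produced per turn~\cite{gingrich,zheng}, but this relation does not allow for irreversible switching. The bounds for jump processes which do allow for it~\cite{aldous,pal} tend to zero when the voltage becomes a continuous variable.

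In this letter we obtain the exact lower limit of NV over all two-branch relaxation oscillators, at any noise level, and the characteristic which reaches it. This proves that direct interference always degrades the coherency. We also show when its removal is sufficient and when it is not, and we extend the lower limit, in a weaker form, to any number of variables. All the results are analytical.

The oscillator is described by a capacitor voltage $v$ and a switch with hysteresis. On branch 1 (off) the voltage starts at the valley voltage $V_V$ and evolves until it first reaches the peak voltage $V_P>V_V$. A pulse is then emitted, and on branch 2 (on) the voltage evolves from $V_P$ until it first reaches $V_V$. On branch $i$,
\begin{equation}
\dot v=f_i(v)+\sqrt{2D_i(v)}\,\xi(t),
\label{model}
\end{equation}
in the Stratonovich sense, with Gaussian white noise $\langle\xi(t)\xi(t')\rangle=\delta(t-t')$. The characteristics $f_i$ and the intensities $D_i>0$ are arbitrary smooth functions. Behind its starting value the voltage may be unbounded, or it may be reflected by a rail placed anywhere, including the starting value itself. We require only that the times $T_1$ and $T_2$ spent on the branches have finite variances. This class contains the idealized UJT-RO with a noise current and the two-branch limit of the FitzHugh--Nagumo system~\cite{lindner99}.

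Without noise the circuit oscillates if $f_1>0>f_2$ on $[V_V,V_P]$, and it is excitable if one branch has a stable fixed point there. Both cases are covered. The times $T_1$ and $T_2$ are independent, so for the inter-pulse time $t_p=T_1+T_2$,
\begin{equation}
\NV^2=\frac{\Var t_p}{\langle t_p\rangle^2}=\frac{\Var T_1+\Var T_2}{\langle t_p\rangle^2}.
\label{nv}
\end{equation}
We write $p_i=\langle T_i\rangle/\langle t_p\rangle$ for the duty fractions. The drive-to-noise ratio of the charging branch is
\begin{equation}
A_1=\max_{V_V\le x\le y\le V_P}\int_x^y\frac{f_1(v)}{D_1(v)}\,dv\ \ge0,
\label{A}
\end{equation}
and $A_2$ is defined in the same way with $-f_2/D_2$. Thus $A_i$ is the largest fall of the potential, in units of the noise, between the two switching voltages.

We first consider noise which reaches both branches. Let
\begin{equation}
N(A)=\begin{cases}
\dfrac{6\,(e^A+1)}{e^A+3}, & 0\le A\le\ln3,\\[2ex]
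A+4-\ln3, & A\ge\ln3 .
\end{cases}
\label{N}
\end{equation}
The main result is that \emph{every such oscillator satisfies}
\begin{equation}
\Var T_i\ \ge\ \frac{2\langle T_i\rangle^2}{N(A_i)},
\label{branch}
\end{equation}
\emph{and hence}
\begin{equation}
\NV^2\ge\frac{2p_1^2}{N(A_1)}+\frac{2p_2^2}{N(A_2)}\ge\frac{2}{N(A_1)+N(A_2)} .
\label{main}
\end{equation}
\emph{For any prescribed $A_1$, $A_2$ and $p_1$ the middle expression is the exact infimum of $\NV^2$. The last expression is the exact infimum when only $A_1$ and $A_2$ are prescribed.}

Since $N(0)=3$ and $0<N'\le1$, we have $N(A)\le A+3$. If both intensities are proportional to a noise level $D$, then $A_1+A_2=W/D$ with a constant $W$, and
\begin{equation}
\NV\ \ge\ \left(3+\frac{W}{2D}\right)^{-1/2}.
\label{simple}
\end{equation}
The right side rises to $1/\sqrt3\approx0.577$ as $D\to\infty$. No choice of nonlinearity, and no shaping of a nonvanishing noise coupling, can keep the NV curve low.

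Equation~(\ref{main}) follows from Eqs.~(\ref{nv}) and (\ref{branch}) and the Cauchy--Schwarz inequality, with equality in the last step for $p_i\propto N(A_i)$. To prove Eq.~(\ref{branch}) we drop the branch index and, reversing the sign of $v$ on branch 2, consider a passage from $a$ to $b>a$. The lower end of the voltage range is $v_0\in[-\infty,a]$. Define $U$, $s$ and $m$ by
\begin{equation}
U'=-\frac fD,\qquad s'=\frac{e^{U}}{\sqrt D},\qquad m(v)=\int_{v_0}^v\frac{e^{-U}}{\sqrt D}\,dv' .
\end{equation}
The generator of Eq.~(\ref{model}) is $(d/dm)(d/ds)$. The mean $\tau(v)$ and the variance $Q(v)$ of the passage time from $v$ solve the standard equations~\cite{gardiner}
\[
\frac{d}{dm}\frac{d\tau}{ds}=-1,\qquad
\frac{d}{dm}\frac{dQ}{ds}=-2\,\frac{d\tau}{dm}\frac{d\tau}{ds},
\]
with zero values at $b$ and zero flux at $v_0$. Therefore
\begin{equation}
\langle T\rangle=\int_a^b m\,ds,\qquad
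\Var T=2\int_a^b ds(z)\int_{v_0}^z m^2\,ds .
\label{moments}
\end{equation}

We use $u=s(b)-s(v)$ as the variable, so that the passage runs from $u=L=s(b)-s(a)$ to $u=0$. Discarding the contribution of $v<a$ to the inner integral gives
\begin{equation}
\langle T\rangle=\int_0^L m\,du,\qquad \Var T\ge2\int_0^L u\,m^2\,du,
\label{string}
\end{equation}
with equality when $v_0=a$. The slope $\rho=-dm/du$ is equal to $e^{-2U}$, so Eq.~(\ref{A}) says that
\begin{equation}
\rho(u)\le e^{2A}\rho(u')\qquad\text{for }0\le u\le u'\le L .
\label{cone}
\end{equation}
The problem is thus to minimize a quadratic functional of $m$ under linear constraints.

Put
\[
r=\min(e^A,3),\qquad \epsilon=re^{-A}\le1,\qquad \kappa=\frac{6}{r+3}.
\]
Adding a constant to $U$ rescales $u$, so we may take $L=1+r$. Consider the function
\begin{equation}
w(u)=\begin{cases}
\dfrac{\kappa}{\epsilon}\left[1+r\left(1-\dfrac u\epsilon\right)\right], & 0\le u\le\epsilon,\\[2ex]
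1/u, & \epsilon\le u\le1,\\[1ex]
\kappa\left(1-\dfrac{u-1}{r}\right), & 1\le u\le L,
\end{cases}
\label{w}
\end{equation}
where the middle piece is omitted if $\epsilon=1$. It is continuous, because $\epsilon<1$ implies $r=3$ and $\kappa=1$. Its integral is
\begin{equation}
\int_0^L w\,du=\kappa(1+r)-\ln\epsilon=N(A).
\label{intw}
\end{equation}
Let $\Psi(u)=\int_0^u[u'w(u')-1]\,du'$. With $x=u/\epsilon$ and $y=(u-1)/r$, integration gives
\[
(r+3)\Psi=\begin{cases}
-\epsilon x(1-x)(r+3-2rx), & u\le\epsilon,\\
0, & \epsilon\le u\le1,\\
ry(1-y)(3-r+2ry), & u\ge1 .
\end{cases}
\]
As $r\le3$, we have $\Psi\le0$ on the first piece and $\Psi\ge0$ on the last. Moreover $\Psi(0)=\Psi(L)=0$, and
\begin{equation}
\int_0^\epsilon\Psi\,du=-\frac{\epsilon^2}{2(r+3)},\qquad
\int_1^L\Psi\,du=\frac{r^2}{2(r+3)} .
\label{areas}
\end{equation}

Let $\rho_0$ be the minimum of $\rho$ on $[1,L]$. By Eq.~(\ref{cone}), $\rho\le e^{2A}\rho_0$ on $[0,\epsilon]$. An integration by parts now yields
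\begin{equation}
\int_0^L m\,(uw-1)\,du=\int_0^L\rho\Psi\,du
\ge\rho_0\frac{r^2-e^{2A}\epsilon^2}{2(r+3)}=0 .
\label{key}
\end{equation}
The same calculation applies to $w$ in place of $m$. In that case it is an equality, since $-w'$ equals $\kappa r/\epsilon^2$ on the first piece and $\kappa/r$ on the last, and the ratio of these values is $e^{2A}$. Hence $\int uw^2du=\int w\,du=N(A)$. Combining Eqs.~(\ref{string}) and (\ref{key}) with the Cauchy--Schwarz inequality,
\[
\langle T\rangle^2\le\left(\int_0^L u\,m\,w\,du\right)^2\le\tfrac12\,N(A)\Var T ,
\]
which is Eq.~(\ref{branch}).

To see that the bound is sharp, place the rail at $a$ and take $m=w$, which is allowed because $w(L)=0$. Then $\langle T\rangle=N(A)$ and $\Var T=2N(A)$. For a constant intensity the potential is $U=-\frac12\ln(-w')$, and $|dv|$ is proportional to $\sqrt{-w'}\,|du|$. For $A\ge\ln3$, with a suitable unit of voltage, $U$ consists of the following parts, in order:
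\begin{enumerate}
\item a plateau of length $\sqrt3$;
\item a downward step of height $\frac12\ln3$;
\item a descending ramp of unit slope and length $A-\ln3$;
\item a second downward step of height $\frac12\ln3$;
\item a second plateau of length $\sqrt3$.
\end{enumerate}
For $A\le\ln3$ it consists of two equal plateaus separated by one step of height $A$.

The moments in Eq.~(\ref{moments}) are continuous under bounded, almost everywhere convergence of $U$. The steps can therefore be smoothed, keeping the fall equal to $A$, with an arbitrarily small change of the moments. The end of the last plateau can also be bent slightly upwards, so the limit is sharp among excitable circuits too. Finally, multiplying $f_i$ and $D_i$ by a common constant changes the time scale of branch $i$ without changing $A_i$, so every value of $p_1$ in $(0,1)$ is available. This completes the proof.

A related problem, the minimization of the \emph{mean} passage time over bounded potentials, was solved by Chupeau \emph{et al.}~\cite{chupeau}. Their optimum is a ramp joined continuously to two plateaus. The most regular passage differs from the fastest one by the two interior steps and by the length of the plateaus.

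We now turn to the second case, in which the noise is kept away from the discharge. Let $D_1=D$ and $D_2=\eta D$ be independent of $v$, so that $\eta$ measures the direct interference. We take an excitable circuit with a rest voltage $V_R\in(V_V,V_P)$. That is, $f_1>0$ for $v<V_R$ and $f_1<0$ on $(V_R,V_P]$. There are no rails, $f_2\le-f_0<0$ for $v\ge V_V$, and
\[
f_1(v)\sim k|v|^q\quad\text{as }v\to-\infty,\qquad k,q>0 .
\]
Charging through a resistor corresponds to $q=1$. Put $n=q+1$ and
\begin{gather*}
\gamma=\frac{2q-1}{q+1},\qquad
T_e=\int_{V_V}^{V_P}\frac{dv}{|f_2|},\qquad
c_2=2\int_{V_V}^{V_P}\frac{dv}{|f_2|^3},\\
c_1=2(V_P-V_V)\Big(\frac nk\Big)^{3/n}\int_0^\infty e^{t^n}\Big(\int_t^\infty e^{-t'^n}dt'\Big)^2dt .
\end{gather*}

\emph{For complete blocking, $\eta=0$,}
\begin{equation}
\NV^2\sim c_1D^{-\gamma}/T_e^2\qquad(D\to\infty).
\label{blocked}
\end{equation}
Thus NV tends to zero for $q>1/2$, to a positive constant for $q=1/2$, and to infinity for $q<1/2$. Removing the interference is sufficient only if the restoring current grows fast enough. The linear case $q=1$ is the integrate-and-fire model with a refractory period studied in Ref.~\cite{lindner02}.

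\emph{For $q>1/2$ and a small leak $\eta>0$, NV has a global minimum over $D>0$, and as $\eta\to0$}
\begin{equation}
\begin{split}
D_{\rm opt}&\sim D_*=\left(\frac{\gamma c_1}{c_2\eta}\right)^{1/(\gamma+1)},\\
\NV_{\min}^2&\sim\left(1+\frac1\gamma\right)\frac{c_2\eta D_*}{T_e^2}.
\end{split}
\label{leak}
\end{equation}
For resistive charging $D_{\rm opt}\propto\eta^{-2/3}$ and $\NV_{\min}\propto\eta^{1/6}$.

For the proof we write Eq.~(\ref{moments}) for a constant intensity $\delta$. With $E(x,y)=\exp(-\delta^{-1}\int_x^yf\,dv)$ and $M(y)=\int_{-\infty}^yE(x,y)\,dx$, it reads
\begin{equation}
\begin{split}
\langle T\rangle&=\frac1\delta\int_a^bM(y)\,dy,\\
\Var T&=\frac2{\delta^2}\int_a^bdz\int_{-\infty}^zE(y,z)M(y)^2\,dy .
\end{split}
\label{const}
\end{equation}

On branch 1, $\delta=D$. Choose the origin at $V_P$ and let $\lambda=(nD/k)^{1/n}$. For $t'\ge t\ge0$ we have $E(-\lambda t',-\lambda t)\to e^{t^n-t'^n}$ as $D\to\infty$. Since $f_1\ge k|v|^q/2$ outside a bounded interval, also $E\le Ce^{(t^n-t'^n)/2}$ for $D\ge1$, with $C$ independent of $D$. Using $t'^n-t^n\ge(t'-t)^n$ we see that $M/\lambda$ is uniformly bounded. Dominated convergence in Eq.~(\ref{const}) gives
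\begin{equation}
\langle T_1\rangle=O(\lambda/D)\to0,\qquad \Var T_1\sim c_1D^{-\gamma}.
\label{T1}
\end{equation}
For $\eta=0$ we have $T_2=T_e$, and Eq.~(\ref{blocked}) follows.

On branch 2, after the reversal of $v$, we have $f\ge f_0$ and $\delta=\eta D$. Hence $E(y-\delta t,y)\le e^{-f_0t}$ and $M\le\delta/f_0$. For fixed $t$ and $\delta\to0$, $E(z-\delta t,z)\to e^{-f(z)t}$ and $M(z-\delta t)/\delta\to1/f(z)$. Dominated convergence gives $\langle T_2\rangle\to T_e$ and $\Var T_2\sim c_2\delta$. Whenever $D\to\infty$ and $\eta D\to0$ we therefore obtain the balance of activation and excursion jitter proposed in Ref.~\cite{pikovsky}, in the form
\begin{equation}
\NV^2=[1+o(1)]\,\frac{c_1D^{-\gamma}+c_2\eta D}{T_e^2}.
\label{balance}
\end{equation}
In particular $\NV\to0$ at $D=D_*$.

It remains to exclude a better minimum elsewhere. Take any sequence with $\eta\to0$ and $\NV\to0$, and pass to subsequences as needed. If $\eta D$ stayed away from zero, $A_1$ and $A_2$ would be bounded, contrary to Eq.~(\ref{main}). So $\eta D\to0$ and $\langle T_2\rangle\to T_e$. If $D$ had a finite positive limit, $\langle T_1\rangle$ and $\Var T_1$ would have finite positive limits, which is again impossible.

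Suppose then that $D\to0$. Split $T_1$ into the independent passages from $V_V$ to $V_R$ and from $V_R$ to $V_P$. The first has mean $O(1/D)$, because $M(y)$ increases with $D$ for $y\le V_R$. The second climbs a barrier, so its mean is exponentially large in $1/D$. It has $A=0$, so Eq.~(\ref{branch}) applied to it gives $\liminf\NV^2\ge2/3$, a contradiction.

Hence $D\to\infty$, and Eq.~(\ref{balance}) applies. At fixed small $\eta$ the same estimates give $\liminf\NV^2\ge1/3$ at both ends of the noise range, so the minimum is attained. The function $c_1D^{-\gamma}+c_2\eta D$ has its only minimum at $D_*$, and its shape as a function of $D/D_*$ does not depend on $\eta$. This proves Eq.~(\ref{leak}).

A well shielded oscillator thus has a long, low valley for $1\ll D\ll1/\eta$, and by Eq.~(\ref{main}) the valley must end at $D$ of order $1/\eta$. An experiment which stops inside the valley will record a nearly flat curve. Two terminals of the same circuit can also give different curves, because the noise displaces the detected peaks. Suppose that these displacements are independent of each other and of the switching, with a common variance $j^2$. The measured intervals then have variance $\Var t_p+2j^2$ and lag-one covariance $-j^2$~\cite{wing}. Such jitter can only increase NV, so the last bound in Eq.~(\ref{main}) holds at either terminal.

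A lower limit also exists for circuits with more variables. Let the state $\bm x$ diffuse in a smooth bounded connected domain of any dimension, with generator $\nabla\cdot(\mathsf D\nabla)+\bm F\cdot\nabla$. Here $\bm F$ and the symmetric positive definite matrix $\mathsf D$ are smooth up to the boundary. A pulse is emitted on reaching a nonempty open part $\Gamma$ of the boundary, and the rest of the boundary reflects in the conormal direction. After each pulse the state is drawn afresh from a bounded density $\nu$, so $t_p$ is the passage time $T$ to $\Gamma$.

Let $\pi$ be the stationary density obtained when $\Gamma$ also reflects, and let $\bm\beta=\bm F-\mathsf D\nabla\ln\pi$. Define
\begin{equation}
\begin{split}
S&=\int\nu\ln\frac\nu\pi\,d\bm x+\Sigma,\\
\Sigma&=\Big\langle\int_0^T\bm\beta\cdot\mathsf D^{-1}\bm\beta\,dt\Big\rangle .
\end{split}
\end{equation}
The first term of $S$ is the free energy of the reset state in units of the noise, and $\Sigma$ is the housekeeping entropy production~\cite{hatano} per pulse. \emph{Every such system satisfies}
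\begin{equation}
\NV^2\ \ge\ \frac{2}{S+\ln(S+3)+2}.
\label{multi}
\end{equation}

For example, if $\bm F=-\nabla\Phi$ and $\mathsf D$ is $D$ times the identity, then $\Sigma=0$ and $S\le S_0+(\max\Phi-\min\Phi)/D$. Here $S_0$ is the relative entropy of $\nu$ with respect to the uniform density. So NV again stays away from zero at strong noise.

Equation~(\ref{multi}) resembles the bound $\NV^2\ge2/(\Sigma_{\rm rev}+2)$ of Ref.~\cite{pal}, where $\Sigma_{\rm rev}$ is the entropy produced before absorption. For a diffusion $\Sigma_{\rm rev}$ is infinite, since the density vanishes on $\Gamma$ while the current does not, whereas $S$ is finite. The closest result for graphs is that of Chiclana~\cite{chiclana}, who proved $\Var T+\langle T\rangle\ge\langle T\rangle^2/(1+\ln n_v)$ for simple random walk on $n_v$ vertices and extended the argument to reversible chains. No reversibility is assumed here.

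The proof is a Cauchy--Schwarz argument, as is common for uncertainty relations~\cite{dieball}, with a test field cut off near the threshold. Write $[\phi]=\int\phi\,\pi\,d\bm x$, $[\phi]_\nu=\int\phi\,\nu\,d\bm x$ and $|\bm z|^2=\bm z\cdot\mathsf D\bm z$. Stationarity of $\pi$ means that $[\bm\beta\cdot\nabla\phi]=0$ for every $\phi$ in the Sobolev space $H^1$. The form
\[
B(\phi,\chi)=[\nabla\phi\cdot\mathsf D\nabla\chi-\chi\,\bm\beta\cdot\nabla\phi]
\]
is therefore coercive on the $H^1$ functions which vanish on $\Gamma$. The mean passage time $\tau(\bm x)$ and the occupation density $G\pi$ are determined in this space by
\[
B(\tau,\chi)=[\chi],\qquad B(\chi,G)=[\chi]_\nu\qquad\text{for all }\chi .
\]
Both $\tau$ and $G$ are bounded and nonnegative by the weak maximum principle~\cite{gt}. Since $G\pi$ is the occupation density,
\[
\langle T\rangle=[G],\qquad\langle T^2\rangle=2[\tau G],\qquad
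\Sigma=[G\bm\beta\cdot\mathsf D^{-1}\bm\beta].
\]
The product rule gives $B(\tau^2,G)=2B(\tau,\tau G)-2[G|\nabla\tau|^2]$. The left side is $[\tau^2]_\nu\ge\langle T\rangle^2$, and the first term on the right is $\langle T^2\rangle$. Hence
\begin{equation}
\Var T\ge2\,[G|\nabla\tau|^2].
\label{varmulti}
\end{equation}

For $\theta>0$ let $\psi(u)=1/\max(u,\theta)$, and put $H(u)=\int_0^uu'\psi\,du'$ and $K(u)=\int_0^uu'\psi^2du'$. Then
\[
\max(0,u-\tfrac\theta2)\le H(u)\le u,\qquad K(u)\le\tfrac12+\ln\Big(1+\frac u\theta\Big).
\]
Take the field
\[
\bm Z=\psi(G)\nabla G-\frac{H(G)}{G}\,\mathsf D^{-1}\bm\beta ,
\]
with $H(G)/G=0$ where $G=0$. First,
\begin{equation}
[G\bm Z\cdot\mathsf D\nabla\tau]=B(\tau,H(G))=[H(G)]\ge\langle T\rangle-\frac\theta2 .
\label{lin}
\end{equation}

Next we expand $[G|\bm Z|^2]$. Any function of $G$ multiplied by $\nabla G$ is a gradient, so its scalar product with $\bm\beta$ has zero average. The cross term therefore vanishes. For the same reason the first square equals $B(K(G),G)=[K(G)]_\nu$. The second square is at most $\Sigma$, since $0\le H(G)\le G$. Jensen's inequality gives $[\ln\phi]_\nu\le\int\nu\ln(\nu/\pi)\,d\bm x+\ln[\phi]$ for $\phi>0$. With $\phi=1+G/\theta$ we obtain
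\begin{equation}
[G|\bm Z|^2]\le S+\tfrac12+\ln\Big(1+\frac{\langle T\rangle}\theta\Big).
\label{quad}
\end{equation}

Choose $\theta=\langle T\rangle/(S+2)$ and put $Y=S+\frac12+\ln(S+3)$. Equations~(\ref{varmulti})--(\ref{quad}) and the Cauchy--Schwarz inequality give
\[
\frac2{\NV^2}\le Y\left(\frac{2S+4}{2S+3}\right)^2=Y+Y\,\frac{4S+7}{(2S+3)^2}.
\]
From $\ln(S+3)\le\ln3+S/3$ we get $Y\le(4S+5)/3$. Also $(4S+5)(4S+7)\le\frac92(2S+3)^2$ for $S\ge0$. The last term is thus at most $3/2$, which proves Eq.~(\ref{multi}).

As a check, the bounds can be compared with charging at a constant current from a rail at $V_V$, for which $A=f(V_P-V_V)/D$. Equation~(\ref{moments}) gives
\[
\frac{2\langle T\rangle^2}{\Var T}=\frac{2(A-1+e^{-A})^2}{2A-5+4(A+1)e^{-A}+e^{-2A}} .
\]
This tends to $3=N(0)$ as $A\to0$, and equals $3.45$ at $A=1$, where $N=3.90$. For large $A$ it is $A+\frac12+o(1)$, against $N\approx A+2.90$. A constant current is therefore optimal to leading order at both weak and strong noise, but not in between. The example also shows that the phase oscillator formula $2/A$ fails for a switched branch.

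If instead the start is uniform on an interval of length $D/f$ next to the rail, then $S=A+O(1)$ and $\Var T/\langle T\rangle^2\sim2/A$ for large $A$. The leading term $2/S$ of Eq.~(\ref{multi}) is thus optimal. We do not know whether the logarithm can be removed.

In conclusion, the best coherency of a relaxation oscillator driven by white noise has been found exactly, as a function of its two drive-to-noise ratios. Noise which reaches the whole cycle must degrade the coherency at high amplitudes, whatever the characteristic. Keeping it out of the discharge gives perfect coherency at strong noise precisely when $q>1/2$, and any leak restores the resonance minimum according to Eq.~(\ref{leak}). These results prove the suggestion of Ref.~\cite{ujt}, with its limits of validity, for white noise and instantaneous switching. They do not cover noise whose correlation time is comparable to the switching intervals, and no fit to the measured curves has been attempted.

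\end{document}
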